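\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\title{On the anticanonical height of Fano manifolds over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Let $X$ be a smooth Fano variety of dimension $n$ over a number field $F$. Let ${\mathcal X}$ be a normal projective model of $X$ over ${\mathcal O}_F$ whose relative anticanonical divisor ${\mathcal L} = -K_{\mathcal X}$ is ${\mathbb Q}$-Cartier and relatively ample. A continuous metric on ${\mathcal L}$ amounts to a volume form on $X({\mathbb C})$. We fix one which is semi-positive and gives volume one to each connected component. We study the height
$$
h({\mathcal X}) = \bar{\mathcal L}^{\, n+1} / [F:{\mathbb Q}] \, ,
$$
together with the infimum $\mu ({\mathcal X})$ of the normalized heights of the algebraic points of $X$.

\smallskip

By the theorem of Campana and Koll\'ar--Miyaoka--Mori \cite{Ca} \cite{KMM}, the degree $V = (-K_X)^n$ is bounded in terms of $n$. Andreasson and Berman (\cite{AB1}, \S~1.2) record the question whether the same is true of $h({\mathcal X})$ when $\bar{\mathcal L}$ is ample. We show that it is, ampleness being understood in the arithmetic sense of \cite{Z}. The weaker assumption $\mu ({\mathcal X}) \geq 0$ is enough. Choose an integer $m \geq 1$ such that $-mK_X$ is very ample, for instance $m = n(n+1)(n+2)/2$, and put
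\begin{equation}\label{const}
d = m^n \, V \, , \qquad c = \frac{1}{2} \log (d) + \frac{n}{2} \log (\pi) + n \, .
\end{equation}
We prove in Theorem~4 that, when $\mu ({\mathcal X}) \geq 0$,
$$
h({\mathcal X}) \leq 4n(n+1) \, V d \, c \, .
$$
The right-hand side is bounded by a constant which depends only on $n$.

\smallskip

This comes from an inequality (Theorem~3) which holds whatever the sign of $\mu ({\mathcal X})$:
$$
\mu ({\mathcal X}) + \frac{1}{4nd} \left( \frac{h({\mathcal X})}{(n+1) V} - \mu ({\mathcal X}) \right) \leq c \, .
$$
The term in brackets is nonnegative. So every Fano manifold has, for every $\varepsilon > 0$, an algebraic point of anticanonical height at most $c + \varepsilon$. No stability assumption is made on $X$. The relation with the results and the conjecture of \cite{AB1} \cite{AB2} on K-semistable varieties is discussed in \S~3.4.

\smallskip

The proof uses Wronskians. They turn integral anticanonical sections into integral anticanonical sections, and the degree of a Wronskian is less than the sum of the degrees of its entries by a fixed proportion. A Pl\"ucker inequality bounds their norms, with a constant which does not depend on the metric (Theorem~1). If a base point free family of integral sections were too small, its Wronskians would be smaller still. This gives a uniform lower bound for such families (Theorem~2), which we compare with the small sections provided by \cite{Z}.

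\section{Wronskians}

\subsection{ \ }

Let $X$ be a smooth variety of dimension $n \geq 1$ over a field of characteristic zero, $K$ its canonical bundle and $M$ a line bundle on $X$. For $i \geq 0$ put
$$
D_i = \binom{n+i-1}{n-1} \, , \qquad N_i = \binom{n+i}{n} \, , \qquad P_i = \binom{n+i}{n+1} \, ,
$$
and let $N_{-1} = 0$. We have $N_j = D_0 + \cdots + D_j$ and
\begin{equation}\label{binom}
\frac{i D_i}{n} = N_{i-1} \, , \qquad \frac{(n+i) D_i}{n} = N_i \, , \qquad P_j = \sum_{i=0}^{j} N_{i-1} = \frac{j N_j}{n+1} \, .
\end{equation}
The bundle of $j$-jets of sections of $M$ has a filtration with quotients $M \otimes S^i \Omega_X$, $0 \leq i \leq j$. Its rank is $N = N_j$ and its determinant is $M^{N_j} \otimes K^{P_j}$.

\smallskip

The {\it Wronskian} of order $j$ of sections $s_1 , \ldots , s_N$ of $M$ is the exterior product of their $j$-jets. In local coordinates, with $M$ trivialized, it is
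$$
W (s_1 , \ldots , s_N) = \det \left( \frac{\partial^{\alpha} s_l}{\alpha !} \right)_{\vert \alpha \vert \leq j \, , \ 1 \leq l \leq N} \, .
$$
It is a section of $M^{N_j} \otimes K^{P_j}$. It is nonzero at a point exactly when the $j$-jets of $s_1 , \ldots , s_N$ at this point are linearly independent.

\subsection{ \ }

Let ${\mathcal U}$ be a regular integral scheme, flat and quasi-projective over ${\mathcal O}_F$, with generic fiber of dimension $n$. It is a local complete intersection over ${\mathcal O}_F$, and we denote by $\omega$ its relative dualizing sheaf. The closed fibers of ${\mathcal U}$ need not be reduced.

\bigskip

\noindent {\bf Lemma 1.} {\it If $s_1 , \ldots , s_N$ are sections of a line bundle ${\mathcal M}$ on ${\mathcal U}$, their Wronskian extends to a section of ${\mathcal M}^{N_j} \otimes \omega^{P_j}$ on ${\mathcal U}$.}

\bigskip

\noindent {\it Proof.} It is enough to work over the local ring $R$ at the generic point of a component of a closed fiber, with ${\mathcal M}$ trivialized. Let $\varpi$ be a uniformizer of $R$. If $E$ is a finitely generated $R$-module of rank $e$, whose torsion has length $\ell$, put
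$$
\det E = \varpi^{-\ell} \, \Lambda^e (E / E_{\rm tors}) \, .
$$
This lattice in $\Lambda^e (E [1/\varpi])$ is the usual determinant of a free resolution of $E$, so it is multiplicative in short exact sequences. It contains the image of $\Lambda^e E$. If $E'$ is a quotient of $E$ of the same rank, then $\det E' \subset \det E$.

\smallskip

Let $\Omega = \Omega_{R/{\mathcal O}_F}$. The conormal sequence of an embedding of ${\mathcal U}$ in a smooth scheme is a free resolution of $\Omega$, hence $\omega = \det \Omega$. The residue field $k'$ of $R$ is finitely generated of transcendence degree $n$ over a finite field $k$. The exact sequence
$$
(\varpi) / (\varpi^2) \to \Omega \otimes k' \to \Omega_{k'/k} \to 0
$$
shows that $\Omega$ is generated by $n+1$ elements. Therefore $\Omega \simeq R^n \oplus R / \varpi^{\ell}$ for some $\ell \geq 0$, and
$$
S^i \Omega \simeq S^i (R^n) \oplus (R / \varpi^{\ell})^{N_{i-1}} \, .
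$$
By the first identity in (\ref{binom}) this gives $\det S^i \Omega = \omega^{N_{i-1}}$.

\smallskip

Let $I$ be the kernel of the product $R \otimes_{{\mathcal O}_F} R \to R$. The module of principal parts $J = (R \otimes_{{\mathcal O}_F} R) / I^{j+1}$ is filtered with quotients $I^i / I^{i+1}$, $0 \leq i \leq j$, and $I^i / I^{i+1}$ is a quotient of $S^i \Omega$ of the same rank. So $\det J \subset \omega^{P_j}$. The Wronskian is the exterior product of the elements $1 \otimes s_l$ of $J$, hence it lies in $\det J$. \hfill q.e.d.

\subsection{ \ }

Assume now that $X$ is a connected complex projective manifold. Let $T$ be a finite family of sections of $M$ whose $j$-jets span the space of all $j$-jets at every point of $X$. In a chart on which $M$ is trivialized, we denote by $dv$ the Lebesgue measure and, for $0 \leq i \leq j$, we put
$$
\Psi_i = \sum \vert W \vert^2 \, ,
$$
where $W$ runs over the Wronskians of order $i$ of the subfamilies of $T$ with $N_i$ elements. These functions are smooth and positive. Put $\Psi_{-1} = 1$ and
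$$
G_i = \Psi_i / \Psi_{i-1} \, , \qquad \rho_i = G_{i+1}^{\, n / D_{i+1}} \, G_i^{\, -n / D_i} \quad (i < j) \, .
$$
By (\ref{binom}), $G_i^{\, n/D_i}$ transforms like the squared modulus of a section of $M^n \otimes K^i$. So $\rho_i \, dv$ is a volume form defined on the whole of $X$. Multiplying the identities $G_l = \Psi_0^{D_l} (\rho_0 \cdots \rho_{l-1})^{D_l / n}$ we get
\begin{equation}\label{prod}
\Psi_j = \Psi_0^{N_j} \, \prod_{i=0}^{j-1} \rho_i^{\, (N_j - N_i)/n} \, , \qquad \mbox{with} \quad \sum_{i=0}^{j-1} \frac{N_j - N_i}{n} = P_j \, .
\end{equation}

\bigskip

\noindent {\bf Proposition 1.} {\it For $0 \leq i < j$ we have}
$$
\int_X \rho_i \, dv \leq \frac{\pi^n}{n!} \left( \frac{n}{n+i} \right)^n \left( M + \frac{i}{n+1} \, K \right)^n \, .
$$

\bigskip

When $n=1$ equality holds, and this is the classical Pl\"ucker formula for associated curves (\cite{GH}, Ch.~2, \S~4).

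\bigskip

\noindent {\it Proof.} In the chart, $T$ is a holomorphic map $f$ with values in the hermitian space ${\mathbb C}^T$. Let $f_{\alpha} = \partial^{\alpha} f / \alpha !$. The vectors $f_{\alpha}$, $\vert \alpha \vert \leq j$, are linearly independent. Those with $\vert \alpha \vert \leq i$ form a frame of a holomorphic subbundle $E$ of the trivial bundle, and their Gram determinant is $\Psi_i$ by the Cauchy--Binet formula.

\smallskip

Let $\eta$ be the hermitian matrix $(\partial_k \bar\partial_l \log \Psi_i)$. Let $\beta_l : E \to E^{\perp}$ be the second fundamental form in the $l$-th direction, i.e. $\partial_l$ followed by the orthogonal projection. By the formula for the curvature of a subbundle, $\eta$ is positive semi-definite and
$$
{\rm tr} \, (\eta) = \sum_{l=1}^n \Vert \beta_l \Vert^2 \, ,
$$
where we use the Hilbert--Schmidt norm.

\smallskip

Order the multi-indices by degree, and lexicographically in each degree. At a given point, the Gram--Schmidt process gives orthonormal vectors $u_{\alpha}$ and numbers $r_{\alpha} > 0$ such that $f_{\alpha} - r_{\alpha} u_{\alpha}$ is a combination of the vectors $f_{\gamma}$, $\gamma < \alpha$. Then
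$$
G_i = \prod_{\vert \alpha \vert = i} r_{\alpha}^2 \, .
$$
Let $e_l$ be the $l$-th unit multi-index. We have $\partial_l f_{\alpha} = (\alpha_l + 1) f_{\alpha + e_l}$, and $\gamma < \alpha$ implies $\gamma + e_l < \alpha + e_l$. Therefore, when $\vert \alpha \vert = i$,
$$
\langle \beta_l \, u_{\alpha} , u_{\alpha + e_l} \rangle = (\alpha_l + 1) \, \frac{r_{\alpha + e_l}}{r_{\alpha}} \, .
$$
Keeping only these matrix coefficients we obtain
\begin{equation}\label{trace}
{\rm tr} \, (\eta) \geq n N_i \sum_{\vert \alpha \vert = i} \ \sum_{l=1}^n w_{\alpha , l} \, (\alpha_l + 1) \, \frac{r_{\alpha + e_l}^2}{r_{\alpha}^2} \, , \qquad w_{\alpha , l} = \frac{\alpha_l + 1}{n N_i} \, .
\end{equation}
By (\ref{binom}), $n N_i = (n+i) D_i = (i+1) D_{i+1}$. So the weights $w_{\alpha , l}$ add up to $1/D_i$ when $\alpha$ is fixed, and to $1/D_{i+1}$ when $\alpha + e_l$ is fixed. Their total sum is one. Furthermore the convexity of $x \log (x)$ gives, for each $\alpha$,
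$$
\sum_l (\alpha_l + 1) \log (\alpha_l + 1) \geq (n+i) \log \frac{n+i}{n} \, .
$$
The weighted inequality of arithmetic and geometric means, applied to (\ref{trace}), now yields
$$
{\rm tr} \, (\eta) \geq n N_i \, \frac{n+i}{n} \, \rho_i^{1/n} \, .
$$

This holds in every system of coordinates. A linear change of coordinates of determinant one leaves $\rho_i$ unchanged, and the infimum of ${\rm tr} \, (\eta)$ over all such changes is $n \det (\eta)^{1/n}$. Hence
$$
\rho_i \leq \left( \frac{n}{(n+i) N_i} \right)^n \det (\eta) \, .
$$
Finally, $\Psi_i^{-1}$ is a smooth metric on $M^{N_i} \otimes K^{P_i}$. Integrating the $n$-th power of its first Chern form we find
$$
\int_X \det (\eta) \, dv = \frac{\pi^n}{n!} \, (N_i M + P_i K)^n \, .
$$
Since $P_i = i N_i / (n+1)$, the proposition follows. \hfill q.e.d.

\subsection{ \ }

Assume in addition that $-mK$ is very ample, and define $d$ and $c$ by (\ref{const}). A continuous metric on $-K$ defines the volume form
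$$
\nu = \Vert \partial_1 \wedge \cdots \wedge \partial_n \Vert^2 \, dv \, .
$$
We call the metric {\it normalized} when $\nu (X) = 1$. For any finite family $T$ of sections of a multiple of $-K$ we denote by $\vert T \vert$ its cardinality and by $\Vert T \Vert$ the function $\max_{s \in T} \Vert s \Vert$ on $X$.

\smallskip

Let $j \geq 1$, $M = -mjK$, $N = N_j$ and
$$
t = \frac{1}{m(n+1)} \, .
$$
Then $P_j = t \, mjN$, so the Wronskians of order $j$ of sections of $M$ are sections of $-(1-t) \, mjN K$.

\bigskip

\noindent {\bf Theorem 1.} {\it Let $T$ be a finite family of sections of $-mjK$ which spans the $j$-jets at every point, and let $W(T)$ be the family of its Wronskians of order $j$. For every normalized continuous metric on $-K$ we have}
$$
\frac{1}{mjN} \int_X \log \Vert W(T) \Vert \, \nu \ \leq \ \frac{1}{mj} \int_X \log \Vert T \Vert \, \nu + \frac{\log \vert T \vert}{2mj} + t \, c \, .
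$$

\bigskip

\noindent {\it Proof.} In terms of the metric, (\ref{prod}) reads
$$
\sum_{W \in W(T)} \Vert W \Vert^2 = \Bigl( \sum_{s \in T} \Vert s \Vert^2 \Bigr)^{N} \ \prod_{i=0}^{j-1} \left( \frac{\rho_i \, dv}{\nu} \right)^{(N - N_i)/n} \, .
$$
Since $\sum \Vert s \Vert^2 \leq \vert T \vert \, \Vert T \Vert^2$, it is enough to prove that
\begin{equation}\label{goal}
\sum_{i=0}^{j-1} \frac{N - N_i}{n} \int_X \log \left( \frac{\rho_i \, dv}{\nu} \right) \nu \leq 2 P_j \, c \, .
\end{equation}
The intersection number in Proposition~1 is $(mj - \frac{i}{n+1})^n \, V \leq j^n d$. By Jensen's inequality, and since $n^n / n! \leq \exp (n-1)$, we get
$$
\int_X \log \left( \frac{\rho_i \, dv}{\nu} \right) \nu \leq \log \int_X \rho_i \, dv \leq \log (d) + n \log (\pi) + n - 1 + n \log \frac{j}{i+1} \, .
$$
The coefficients $(N - N_i)/n$ add up to $P_j$, and
$$
\sum_{i=0}^{j-1} (N - N_i) \log \frac{j}{i+1} \leq N \log \frac{j^j}{j!} \leq jN = (n+1) P_j \, .
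$$
This proves (\ref{goal}). \hfill q.e.d.

\section{Lower bounds for integral anticanonical sections}

\subsection{ \ }

Let $F$ be a number field of degree $r$. Let ${\mathcal X}$ be a normal integral scheme, projective and flat over ${\mathcal O}_F$, whose generic fiber $X$ is smooth and geometrically connected of dimension $n \geq 1$. The regular locus ${\mathcal U}$ of ${\mathcal X}$ contains $X$ and all points of codimension one, and its dualizing sheaf $\omega$ defines the divisor class $K_{\mathcal X}$. We assume that ${\mathcal L} = -K_{\mathcal X}$ is ${\mathbb Q}$-Cartier and relatively ample, and we fix $m$, $d$, $c$ and $t$ as in \S~1.4.

\smallskip

For each embedding $\sigma : F \to {\mathbb C}$ we choose a normalized continuous metric on the anticanonical bundle of $X_{\sigma}$, compatibly with complex conjugation, and we let $\nu_{\sigma}$ be its volume form. In this section these metrics need not be semi-positive. We write $X({\mathbb C})$ for the disjoint union of the manifolds $X_{\sigma}$.

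\smallskip

For $a \geq 0$ let
$$
\Gamma_a = H^0 ({\mathcal U} , \omega^{-a}) \, .
$$
This is a lattice in $H^0 (X , -aK_X)$, and $\Gamma_a \, \Gamma_b \subset \Gamma_{a+b}$. When $a {\mathcal L}$ is Cartier, $\Gamma_a = H^0 ({\mathcal X} , a {\mathcal L})$.

\smallskip

A {\it system} of degree $a \geq 1$ is a finite family $S$ of elements of $\Gamma_a$ without common zero on $X$. Common zeros in the closed fibers are allowed. We define
$$
\Phi (S) = \frac{1}{ar} \sum_{\sigma} \int_{X_{\sigma}} \log \Vert S \Vert \, \nu_{\sigma} \, ,
$$
and we let $\Phi$ be the infimum of $\Phi (S)$ over all systems of all degrees.

\subsection{ \ }

We need two standard facts. The constants which occur in them depend on ${\mathcal X}$ and on the metric, but they do not enter the final estimates.

\bigskip

\noindent {\bf Lemma 2.} {\it The number $\Phi$ is finite.}

\bigskip

\noindent {\it Proof.} Systems exist since $-K_X$ is ample. It is enough to bound from below
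$$
\frac{1}{a} \sum_{\sigma} \int_{X_{\sigma}} \log \Vert s \Vert \, \nu_{\sigma}
$$
for all $a \geq 1$ and all nonzero $s \in \Gamma_a$. Replacing $s$ by a power, we can assume that $a {\mathcal L}$ is Cartier. At the cost of a bounded error we can also replace the norm by a smooth one, keeping the measures $\nu_{\sigma}$.

\smallskip

Embed ${\mathcal X}$ in a projective space over ${\mathcal O}_F$, and let $\bar A$ be the restriction of ${\mathcal O} (1)$ with its Fubini--Study metric. Effective cycles have nonnegative height with respect to $\bar A$, hence (\cite{BGS}, \S~3.2)
$$
0 \leq h_{\bar A} ({\rm div} (s)) = a \, \bar{\mathcal L} \cdot \bar A^n + \int_{X({\mathbb C})} \log \Vert s \Vert \, c_1 (\bar A)^n \, .
$$
So $\sum_{\sigma} \sup_{X_{\sigma}} \log \Vert s \Vert \geq - C_1 a$, with $C_1$ independent of $a$ and $s$.

\smallskip

If $\theta$ is the first Chern form of the metric, the function $\frac{1}{a} \log \Vert s \Vert^2$ is $\theta$-plurisubharmonic. The $\theta$-plurisubharmonic functions with supremum zero form a bounded subset of $L^1 (X_{\sigma})$ (\cite{GZ}, \S~2), and $\nu_{\sigma}$ has a bounded density. Therefore
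$$
\int_{X_{\sigma}} \log \Vert s \Vert \, \nu_{\sigma} \geq \sup_{X_{\sigma}} \log \Vert s \Vert - C_2 \, a \, ,
$$
with $C_2$ independent of $a$ and $s$. The lemma follows. \hfill q.e.d.

\bigskip

\noindent {\bf Lemma 3.} {\it Let $S$ be a system of degree $a$. There is a constant $B$ such that, for every $k \geq 1$, the $F$-vector space $H^0 (X , -kK_X)$ has a basis $T_k \subset \Gamma_k$ with}
$$
\Vert T_k \Vert \leq B \, \Vert S \Vert^{k/a} \quad \mbox{\it on} \ X({\mathbb C}) \, .
$$

\bigskip

\noindent {\it Proof.} The family $S$ defines a morphism from $X$ to a projective space, under which ${\mathcal O} (1)$ pulls back to $-aK_X$. Apply Serre's finiteness theorem to the direct images of $-bK_X$, $0 \leq b < a$. It shows that $\bigoplus_{k \geq 0} H^0 (X , -kK_X)$ is a finitely generated module over the $F$-algebra generated by $S$.

\smallskip

Choose finitely many homogeneous generators $g$, and multiply them by a nonzero integer so that $g \in \Gamma_{\deg (g)}$. The function $\Vert S \Vert$ is continuous and positive, so there is a constant $B$ with $\Vert g \Vert \leq B \, \Vert S \Vert^{\deg (g) / a}$ for every $g$. The products of degree $k$ of a generator by a monomial in $S$ lie in $\Gamma_k$, satisfy the required bound and span $H^0 (X , -kK_X)$. We extract $T_k$ from them. \hfill q.e.d.

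\subsection{ \ }

\noindent {\bf Theorem 2.} {\it Every system $S$ satisfies $\Phi (S) \geq -c$.}

\bigskip

\noindent {\it Proof.} Let $S$ be a system and $j \geq 1$, and let $T = T_{mj}$ be the basis given by Lemma~3. Since $-mK_X$ is very ample, $T$ spans the $j$-jets at every geometric point of $X$. So its Wronskians have no common zero on $X$. By Lemma~1 they form a system $W(T)$, of degree $(1-t) \, mjN_j$. Averaging Theorem~1 over the embeddings of $F$ we get
$$
(1-t) \, \Phi \leq (1-t) \, \Phi (W(T)) \leq \Phi (S) + \frac{\log (B^2 \, \vert T \vert)}{2mj} + t \, c \, .
$$
The cardinality of $T$ is $O(j^n)$. We let $j$ tend to infinity, and then we take the infimum over $S$. This gives
$$
(1-t) \, \Phi \leq \Phi + t \, c \, .
$$
Since $\Phi$ is finite by Lemma~2, we conclude that $\Phi \geq -c$. \hfill q.e.d.

\section{Upper bounds for the anticanonical height}

\subsection{ \ }

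We keep the notation of \S~2.1, and we assume from now on that the metric is semi-positive, i.e. that its first Chern current is nonnegative. The height of a point $x \in X(\bar F)$ is the arithmetic degree of $\bar{\mathcal L}$ on the closure of $x$, divided by $[F(x) : {\mathbb Q}]$. The infimum $\mu = \mu ({\mathcal X})$ of these heights is finite because $-K_X$ is ample. Put
$$
\lambda = \frac{h({\mathcal X})}{(n+1) V} = \frac{\bar{\mathcal L}^{\, n+1}}{(n+1) \, r \, V} \, .
$$
We shall use three results of S.~Zhang \cite{Z}. Let $\varepsilon > 0$.

\smallskip

\noindent (a) We have $\lambda \geq \mu$ (the theorem of successive minima, \cite{Z}, Th.~5.2).

\smallskip

\noindent (b) For some $a \geq 1$ there is a nonzero $s \in \Gamma_a$ with $\Vert s \Vert \leq \exp (-a (\lambda - \varepsilon))$ on $X({\mathbb C})$ (the arithmetic Hilbert--Samuel theorem, \cite{Z}, Th.~1.4, and Minkowski's theorem).

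\smallskip

\noindent (c) When $a$ is large and divisible enough, the group $\Gamma_a$ is generated by sections $s$ with $\Vert s \Vert \leq \exp (-a (\mu - \varepsilon))$ on $X({\mathbb C})$ (the arithmetic Nakai--Moishezon criterion, \cite{Z}, Th.~4.2 and \S~5).

\smallskip

A continuous semi-positive metric on an ample line bundle over a projective manifold is a uniform limit of smooth metrics of positive curvature. So these statements, known for the latter, hold for our metric.

\subsection{ \ }

\noindent {\bf Theorem 3.} {\it We have}
$$
\mu + \frac{\lambda - \mu}{4nd} \leq c \, .
$$
{\it In particular $\mu \leq c$.}

\bigskip

\noindent {\it Proof.} Fix $\varepsilon > 0$. By (c) and Lemma~3 there is a constant $B$ such that, for every $k \geq 1$, the space $H^0 (X , -kK_X)$ has a basis $T_k \subset \Gamma_k$ with
$$
\Vert T_k \Vert \leq B \exp (-k (\mu - \varepsilon)) \, .
$$
Taking powers of the section in (b) we find, for arbitrarily large integers $b$, a nonzero $s \in \Gamma_{mb}$ with
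$$
\Vert s \Vert \leq \exp (-mb (\lambda - \varepsilon)) \, .
$$
Put
$$
j = 2ndb \, , \qquad N = N_j \, , \qquad g = mb \, (\lambda - \mu) \, .
$$
By (a), $g \geq 0$. We consider the two families $T' = T_{mj}$ and $T'' = s \, T_{m(j-b)}$ in $\Gamma_{mj}$. They satisfy
\begin{equation}\label{norms}
\max \left( \Vert T' \Vert \, , \ \exp (g) \, \Vert T'' \Vert \right) \leq B \exp (-mj (\mu - \varepsilon)) \, .
\end{equation}
Let $S$ be the family of those Wronskians of order $j$ of the disjoint union $T' \sqcup T''$ which have at least $N/2$ entries in $T''$.

\smallskip

We first check that $S$ is a system. Let $x \in X(\bar F)$. In the projective embedding of $X$ by $-mK_X$ the divisor of $s$ has degree $bd$, so $s$ vanishes at $x$ to order at most $bd$. Therefore, if a section $u$ has a nonzero $(j - bd)$-jet at $x$, the product $su$ has a nonzero $j$-jet at $x$. The family $T_{m(j-b)}$ spans the $(j-b)$-jets at $x$, hence the $(j - bd)$-jets. It follows that the $j$-jets of $T''$ at $x$ span a space of dimension at least
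$$
N_{j - bd} = N \prod_{i=1}^n \left( 1 - \frac{bd}{j+i} \right) \geq N \left( 1 - \frac{nbd}{j} \right) = \frac{N}{2} \, .
$$
Choose a basis of this space in $T''$, and complete it by elements of $T'$ to a basis of all $j$-jets at $x$. The corresponding Wronskian belongs to $S$ and does not vanish at $x$. Together with Lemma~1, this shows that $S$ is a system of degree $(1-t) \, mjN$.

\smallskip

On each $X_{\sigma}$ we now apply Theorem~1 to the family of complex sections
$$
T = T' \sqcup \exp (g) \, T'' \, .
$$
Wronskians are multilinear and $g \geq 0$, so
$$
\Vert S \Vert \leq \exp (-gN/2) \, \Vert W(T) \Vert \, .
$$
Using (\ref{norms}) we get
$$
(1-t) \, \Phi (S) \leq - \frac{g}{2mj} - (\mu - \varepsilon) + \frac{\log (B^2 \, \vert T \vert)}{2mj} + t \, c \, .
$$
By Theorem~2 the left-hand side is at least $-(1-t) \, c$. Since
$$
\frac{g}{2mj} = \frac{\lambda - \mu}{4nd} \, ,
$$
we obtain
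$$
\mu + \frac{\lambda - \mu}{4nd} \leq c + \varepsilon + \frac{\log (B^2 \, \vert T \vert)}{2mj} \, .
$$
As $\vert T \vert = O(j^n)$, the last term tends to zero when $b$ tends to infinity. The first assertion follows by letting $\varepsilon$ tend to zero, and the second one follows from (a). \hfill q.e.d.

\subsection{ \ }

The condition $\mu \geq 0$ means that $\bar{\mathcal L}$ is arithmetically nef. It holds when $\bar{\mathcal L}$ is arithmetically ample.

\bigskip

\noindent {\bf Theorem 4.} {\it If $\mu ({\mathcal X}) \geq 0$ we have}
$$
0 \leq h({\mathcal X}) \leq 4n(n+1) \, V d \, c \, .
$$
{\it Consequently there is a constant $C_n$, depending only on $n$, such that}
$$
(\overline{-K_{\mathcal X}})^{n+1} \leq C_n \, [F:{\mathbb Q}]
$$
{\it for every number field $F$, every ${\mathcal X}$ as in \S~2.1, and every normalized semi-positive metric for which $\overline{-K_{\mathcal X}}$ is arithmetically nef.}

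\bigskip

\noindent {\it Proof.} The lower bound is (a). Since $\mu \geq 0$ and $4nd \geq 1$, Theorem~3 gives $\lambda \leq 4ndc$, which is the upper bound.

\smallskip

According to Angehrn and Siu \cite{AS}, $K_X + kL$ is globally generated when $L$ is ample and $k > n(n+1)/2$. So the ample line bundle $A = -\frac{n(n+1)}{2} K_X$ is globally generated. For such a line bundle, $K_X + (n+2) A + L'$ is very ample whenever $L'$ is nef (\cite{La}, Example~1.8.23). Taking $L' = -K_X$ we see that we can choose $m = n(n+1)(n+2)/2$. Finally $V$ is bounded in terms of $n$ by \cite{Ca} \cite{KMM}, hence so are $d$ and $c$. \hfill q.e.d.

\bigskip

\noindent {\bf Remark.} By \cite{Z}, Th.~5.2, the essential minimum of $\bar{\mathcal L}$ is at most $(n+1) \lambda - n \mu$. So, under the hypothesis of Theorem~4, the algebraic points of height at most $4n(n+1) \, d \, c + \varepsilon$ are Zariski dense in $X$.

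\subsection{ \ }

Andreasson and Berman prove in \cite{AB1} that, for a given ${\mathcal X}$, the supremum of $h({\mathcal X})$ over all normalized semi-positive metrics is finite if and only if $X$ is K-semistable. Thus relative ampleness and positivity of the curvature do not suffice in Theorem~4, and some condition on horizontal cycles is needed. When $X$ is not K-semistable, Theorem~3 shows that $\mu$ tends to $-\infty$ at least linearly as $h({\mathcal X})$ tends to $+\infty$.

\smallskip

When $X$ is K-semistable, they conjecture that $h({\mathcal X})$ is at most the height of ${\mathbb P}^n_{\mathbb Z}$ with its normalized Fubini--Study metric. They prove this for the canonical models of ${\mathbb Q}$-factorial toric varieties of dimension at most six \cite{AB1} and for diagonal hypersurfaces \cite{AB2}. They also bound the height of the canonical models of all K-semistable toric varieties in terms of $n$ \cite{AB1}. Theorem~4 applies to every Fano manifold and to every model as in \S~2.1, but it assumes that $\mu \geq 0$ and its constant is not sharp. It does not prove their conjecture.

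\smallskip

The inequality $\mu \leq c$ is an arithmetic counterpart of the fact that the relative anticanonical bundle of a smooth family over a complex projective curve is never ample (\cite{KMM}, \S~2). When ${\mathcal X}$ is the projective bundle of an hermitian vector bundle over ${\mathcal O}_F$ it is, up to the value of the constant, the absolute Siegel lemma of \cite{RT} \cite{Z}. The use of Wronskians to prove positivity properties of the relative dualizing sheaf goes back, for families of curves, to Arakelov \cite{Ar}.

\subsection{ \ }

We conclude with two examples. Let ${\mathcal X}$ be the canonical model over ${\mathbb Z}$ of a simplicial toric Fano variety, and endow ${\mathcal L}$ with its canonical metric. This metric is continuous and semi-positive, and both $\mu$ and $\bar{\mathcal L}^{\, n+1}$ vanish \cite{BPS}. In the coordinates $z_l = \exp (-u_l + \sqrt{-1} \, \vartheta_l)$ on the torus its volume form is $\exp (-2 \psi (u)) \, du \, d\vartheta$, where $\psi$ is linear on each cone of the fan and equal to one on the primitive generators of the rays. The total volume is therefore $\pi^n \chi$, where $\chi$ is the sum of the indices of the maximal cones. After normalizing the metric we get
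$$
\mu = \lambda = \frac{1}{2} \log (\pi^n \chi) > 0 \, .
$$

For $X = ({\mathbb P}^1)^n$ this gives $\mu = \frac{n}{2} \log (2\pi)$. So the constant in Theorem~3 has to grow at least linearly with $n$.

\smallskip

For the weighted projective plane ${\mathbb P} (1,1,k)$ we have $V = (k+2)^2 / k$ and $\chi = k+2$, hence
$$
h({\mathcal X}) = \frac{3 \, (k+2)^2}{2k} \, \log (\pi^2 (k+2)) \, .
$$
This is unbounded with $k$, so Theorem~4 does not extend to all log terminal Fano varieties.

\begin{thebibliography}{99}

\bibitem{AB1} R.~Andreasson, R.~J.~Berman, Sharp bounds on the height of K-semistable Fano varieties I, the toric case, Compos. Math. {\bf 160} (2024), 2366--2406.

\bibitem{AB2} R.~Andreasson, R.~J.~Berman, Sharp bounds on the height of K-semistable Fano varieties II, the log case, J. \'Ec. polytech. Math. {\bf 12} (2025), 983--1018.

\bibitem{AS} U.~Angehrn, Y.-T.~Siu, Effective freeness and point separation for adjoint bundles, Invent. Math. {\bf 122} (1995), 291--308.

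\bibitem{Ar} S.~Ju.~Arakelov, Families of algebraic curves with fixed degeneracies, Math. USSR Izv. {\bf 5} (1971), 1277--1302.

\bibitem{BGS} J.-B.~Bost, H.~Gillet, C.~Soul\'e, Heights of projective varieties and positive Green forms, J. Amer. Math. Soc. {\bf 7} (1994), 903--1027.

\bibitem{BPS} J.~I.~Burgos Gil, P.~Philippon, M.~Sombra, Arithmetic geometry of toric varieties. Metrics, measures and heights, Ast\'erisque {\bf 360} (2014).

\bibitem{Ca} F.~Campana, Connexit\'e rationnelle des vari\'et\'es de Fano, Ann. Sci. \'Ecole Norm. Sup. {\bf 25} (1992), 539--545.

\bibitem{GH} P.~Griffiths, J.~Harris, {\it Principles of algebraic geometry}, Wiley, 1978.

\bibitem{GZ} V.~Guedj, A.~Zeriahi, Intrinsic capacities on compact K\"ahler manifolds, J. Geom. Anal. {\bf 15} (2005), 607--639.

\bibitem{KMM} J.~Koll\'ar, Y.~Miyaoka, S.~Mori, Rational connectedness and boundedness of Fano manifolds, J. Differential Geom. {\bf 36} (1992), 765--779.

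\bibitem{La} R.~Lazarsfeld, {\it Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{RT} D.~Roy, J.~L.~Thunder, An absolute Siegel's lemma, J. Reine Angew. Math. {\bf 476} (1996), 1--26.

\bibitem{Z} S.~Zhang, Positive line bundles on arithmetic varieties, J. Amer. Math. Soc. {\bf 8} (1995), 187--221.

\end{thebibliography}

\end{document}
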